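\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Jac}{\operatorname{Jac}}
\def\al{\alpha}\def\be{\beta}\def\la{\lambda}\def\La{\Lambda}
\def\de{\delta}\def\del{\partial}

\begin{document}
\title[Rational separation variables of the NR system]
{The rational separation variables of the Neumann--Rosochatius system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the bi-Hamiltonian separability condition for the
Neumann--Rosochatius system on $S^n$, $n\ge2$, in the class of all
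recursion operators that are rational on the phase space. With one
exception, every solution comes from the spheroconical coordinates by
an integer multiplication and a translation on the Jacobian of the
spectral curve. The exception is the classical Neumann system on
$S^2$. It has three further families of separation variables, which
come from Richelot isogenies.
\end{abstract}
\maketitle

\section{Introduction}

The Neumann--Rosochatius (NR) system is the motion on the sphere $S^n$
governed by the Hamiltonian
\begin{equation}\label{ham}
H=\frac12\sum_{i=1}^{n+1}\Big(y_i^2+\al_ix_i^2+\frac{\be_i^2}{x_i^2}\Big),
\qquad \sum_i x_i^2=1,\quad \sum_i x_iy_i=0,
\end{equation}
where the $\al_i$ are distinct. Neumann \cite{Ne} integrated the case
$n=2$, $\be=0$ in 1859. The inverse square terms are due to
Rosochatius, and arbitrary $n$ was treated by Moser \cite{Mo}. All
these authors use the spheroconical coordinates $\la_1,\dots,\la_n$.
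These and their momenta are defined by
\begin{equation}\label{sph}
\sum_i\frac{x_i^2}{\la_a-\al_i}=0,\qquad
\mu_a=\frac12\sum_i\frac{x_iy_i}{\la_a-\al_i}.
\end{equation}
Each pair $(\la_a,\mu_a)$ lies on the spectral curve
\begin{equation}\label{curve}
4\mu^2+\sum_i\frac{\be_i^2}{(\la-\al_i)^2}+\frac{P(\la)}{A(\la)}=0,
\end{equation}
where $A=\prod_i(\la-\al_i)$, and the coefficients of
$P=\la^n+h_1\la^{n-1}+\dots+h_n$ are commuting integrals of motion.

In the bi-Hamiltonian theory \cite{FP}, separation variables are
encoded by a recursion operator $N$. The Hamiltonian $H$ separates in
the coordinates that diagonalize $N$ when
\begin{equation}\label{weak}
d(N^*dH)(\CD_H,\CD_H)=0,\qquad
\CD_H=\langle X_H,NX_H,\dots,N^{n-1}X_H\rangle .
\end{equation}
Following \cite{Pe}, Bartocci, Falqui and Pedroni \cite{BFP} read
\eqref{weak} as an equation for $N$. They regarded the general
equation as out of reach and restricted it in two ways. They took $N$
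to be the lift of a tensor on $S^n$, and they replaced \eqref{weak} by
the stronger condition
\begin{equation}\label{strong}
d(N^*dH)=dc_1\wedge dH,\qquad c_1=\tfrac12\operatorname{tr}N .
\end{equation}
A search among tensors affine in the $x_i^2$ then gave one solution,
whose eigenvalues are the $\la_a$.

Much has been learned on both sides of this problem. Orthogonal
separable coordinates on the configuration space are classified in
constant curvature \cite{KM,BKM}. Beyond point transformations, the
results are mostly constructions. Tsiganov \cite{Ts1} introduced a
wider Ansatz for $N$ on the sphere. Vanhaecke \cite{Va} attached a
compatible Poisson bracket on $\Sym^n\C^2$ to every polynomial
$\varphi(\la,\mu)$; see \cite{Bi,MPS} for the corresponding recursion
operators on Hilbert schemes. New separation variables have been
obtained from translations on the Jacobian \cite{KV,Ts2} and from
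divisor doubling \cite{Ts3}. The closest uniqueness statement known to
us is Hurtubise's \cite{Hu}: for a \emph{given} family of curves of
genus at least three, the separating surface does not depend on the
choice of a rank two Abel map. These results do not say which curves,
or which tensors $N$, can occur.

In this paper we drop all the Ans\"atze of \cite{BFP} and find every
solution of \eqref{weak} that is rational in $(x,y)$. We do this for
all $n\ge2$, all distinct $\al_i$ and all $\be_i$. If $d$ of the
$\be_i$ vanish, there is a \emph{standard family} of solutions,
labelled by
\[
m\in\Z_{>0},\qquad \tau\in\Z^{n+1-d}\oplus(\Z/2)^d,\qquad
\varphi\in\C(\la,\mu)\setminus\C .
\]
It combines the constructions just recalled, and the tensor of
\cite{BFP} is the member $(1,0,\la)$. Our main result,
Theorem~\ref{main}, says that there are no other solutions unless
$n=2$ and $\be=0$. In that case, which is Neumann's original problem,
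there are exactly three more families. Their separation relations have
the form
\begin{equation}\label{exrel}
\big(16s(1-s)\nu^2-g_1s-h_1+g_1\big)^2=4s\,(g_2s+h_2-g_2),
\end{equation}
with constants $g_1,g_2$. As far as we know, both the classification
and these exceptional variables are new.

Some restriction such as rationality is needed for a list of this
kind. Locally, action-angle variables give solutions of \eqref{weak},
and any solution can be transported by the flow of any function of
the~$h_j$.

The paper is organized as follows. Section~\ref{s2} collects what we
need about $\omega N$ manifolds and the spectral curve. In
Section~\ref{s3} we construct the solutions and state the
classification. Section~\ref{s4} studies the periods and the monodromy
of the spectral curve, and Section~\ref{s5} uses them to prove that
the list is complete. In Section~\ref{s6} we return to the strong
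condition \eqref{strong}.

\section{The $\omega N$ framework and the spectral curve}\label{s2}

Let $M\subset\C^{2n+2}$ be the variety defined by the constraints in
\eqref{ham}, with $\omega=\sum dy_i\wedge dx_i$ and Poisson bivector
$P_0$. The parameters may be complex. Local statements refer to a
general point of $M$.

\begin{defi}
A \emph{rational separating tensor} is a $(1,1)$ tensor field $N$ on
$M$ with rational components such that:
\begin{enumerate}
\item $NP_0$ is a Poisson bivector compatible with $P_0$;
\item $N$ has $n$ functionally independent eigenvalues
$\ell_1,\dots,\ell_n$;
\item $\CD_H$ has rank $n$ and \eqref{weak} holds.
\end{enumerate}
\end{defi}

Apart from rationality, these are the hypotheses of the separability
theorem in \cite{BFP}. We use two known consequences. First, there are
local functions $\zeta_a$ such that
$\omega=\sum d\zeta_a\wedge d\ell_a$ and $N$ acts as $\ell_a$ on the
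plane $E_a=\langle\del_{\ell_a},\del_{\zeta_a}\rangle$
\cite[Prop.~2.5]{FP}. Second, $\CD_H$ is Lagrangian, integrable and
$N$-invariant \cite[Section~2]{BFP}.

The integrals $h_j$ are defined by the identity
\begin{multline*}
\Big(\sum_i\frac{x_i^2}{\la-\al_i}\Big)
\Big(1+\sum_i\frac{y_i^2+\be_i^2/x_i^2}{\la-\al_i}\Big)
-\Big(\sum_i\frac{x_iy_i}{\la-\al_i}\Big)^2\\
=\sum_i\frac{\be_i^2}{(\la-\al_i)^2}+\frac{P(\la)}{A(\la)} .
\end{multline*}
Setting $\la=\la_a$ gives \eqref{curve}, and expanding at infinity
gives $2H=h_1+\text{const}$. Put $v=2A\mu$ and
$B=A^2\sum_i\be_i^2(\la-\al_i)^{-2}$. Then \eqref{curve} becomes
\[
C:\qquad v^2+R(\la)=0,\qquad R=AP+B,
\]
with $R$ monic of degree $2n+1$. This is a curve of genus $n$ over the
field $k=\C(h_1,\dots,h_n)$. Let $J$ be its Jacobian. We use the same
letters for the corresponding families over the $h$-space, and a
subscript $h$ for their fibres. The curve has the $k$-rational points
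$\infty$ and $Q_i=(\al_i,\sqrt{-1}\,\be_iA'(\al_i))$. The points
$p_a=(\la_a,\mu_a)$ define a rational map
\[
\pi:M\dashrightarrow J,\qquad \pi=[p_1+\dots+p_n-n\infty].
\]

Consider the holomorphic differentials and their derivatives at fixed
$\la$,
\[
\eta_j=-\frac{\la^{n-j}d\la}{4v},\qquad
\eta_{jl}=\frac{\del\eta_j}{\del h_l}
=-\frac{A\,\la^{2n-j-l}d\la}{8v^3}=\eta_{lj}.
\]
On the total space of $C$ we have
$d\mu\wedge d\la=\sum_j dh_j\wedge\eta_j$. Since
$\omega=\sum_a d\mu_a\wedge d\la_a$ and $\eta_{jl}$ is symmetric,
\begin{equation}\label{time}
\omega=\sum_j dh_j\wedge dt_j,\qquad t_j=\sum_a\int_\infty^{p_a}\eta_j .
\end{equation}
We regard $\omega$ and the $t_j$ as living on $J$ too. Put
$X_j=\del/\del t_j$ and $\CD=\langle X_1,\dots,X_n\rangle$, so that
$X_1=2X_H$. The symmetry of $\eta_{jl}$ also shows that
\begin{equation}\label{closed}
\sum_j\Big(\int_c\eta_j\Big)dh_j\ \text{ is closed}
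\end{equation}
whenever $c$ is a cycle or a path from $\infty$ to some $Q_i$. Indeed,
the endpoints have constant $\la$, and $\eta_{jl}$ is integrable there.

\begin{lemma}\label{fibre}
The general fibre $M_h$ is irreducible. The holomorphic $1$-forms on a
smooth projective model of $M_h$ are spanned by the $dt_j$. Hence
$\pi$ induces an isogeny from the Albanese variety of $M_h$ to $J_h$.
\end{lemma}

\begin{proof}
We have $x_i^2=\prod_a(\al_i-\la_a)/A'(\al_i)$, and the $x_iy_i$ are
recovered from the pairs $(\la_a,\mu_a)$ by interpolation. So $M_h$ is
obtained birationally from $\Sym^nC_h$ by adjoining the $x_i$.

Let $\tilde C\to C$ be the cover obtained by adjoining all the
$\sqrt{\al_i-\la}$. A nonempty product of distinct factors $\al_i-\la$
is not a square on $C$, because its degree is less than $2n+1$. So
$\tilde C$ is connected, with Galois group $\Sigma=(\Z/2)^{n+1}$. Then
$M_h$ is birational to $\tilde C_h^n/(\Sigma_0\rtimes S_n)$, where
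$\Sigma_0$ is the kernel of the product map $\Sigma^n\to\Sigma$.

A holomorphic $1$-form on $\tilde C_h^n$ is a sum of forms from the
factors. For $n\ge2$ the group $\Sigma_0$ projects onto each factor
$\Sigma$. So in an invariant form every summand descends to $C_h$, and
by symmetry all summands are equal.
\end{proof}

\begin{lemma}\label{MW}
The group $J(k)$ is generated by the classes $[Q_i-\infty]$. The only
relations are $2[Q_i-\infty]=0$ for those $i$ with $\be_i=0$.
\end{lemma}

\begin{proof}
Eliminating $h_n$, we see that
\[
\mathcal O=\C[\la,A^{-1},v,h]/(v^2+R)=\C[\la,A^{-1},v,h_1,\dots,h_{n-1}]
\]
is factorial. Inverting the nonzero elements of $\C[h]$ gives the
coordinate ring of $C\setminus(\{A=0\}\cup\{\infty\})$, which is
therefore factorial as well. So every $k$-rational divisor is
equivalent to one supported on the removed points. Since $C$ has a
$k$-point, every element of $J(k)$ is represented by such a divisor.

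An irreducible element of $\C[h]$ stays prime in $\mathcal O$, because
$R$ is monic of odd degree. The units of the coordinate ring are
therefore generated by $k^*$ and the $\la-\al_i$. The divisor of
$\la-\al_i$ is $Q_i+\iota Q_i-2\infty$, where $\iota$ is the
hyperelliptic involution, and $\iota Q_i=Q_i$ exactly when $\be_i=0$.
\end{proof}

\section{Torsionless tensors and isogenies}\label{s3}

\subsection*{The standard family}
Fix an integer $m\ge1$ and a point $\tau\in J(k)$, and put
$\Psi=m\pi+\tau$. In the coordinates \eqref{time}, $\Psi$ sends $t_j$
to $mt_j+u_j(h)$. The form $\sum u_jdh_j$ is closed by
Lemma~\ref{MW} and \eqref{closed}, so $\Psi^*\omega=m\omega$. Write
$\Psi=[p'_1+\dots+p'_n-n\infty]$ with $p'_a=(\la'_a,\mu'_a)$. Then
\begin{equation}\label{val}
\sum_a d\mu'_a\wedge d\la'_a=m\,\omega .
\end{equation}
For a nonconstant $\varphi\in\C(\la,\mu)$ define
\begin{equation}\label{N}
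N_{m,\tau,\varphi}=\sum_a\varphi(\la'_a,\mu'_a)
\Big(\frac{\del}{\del\la'_a}\otimes d\la'_a
+\frac{\del}{\del\mu'_a}\otimes d\mu'_a\Big).
\end{equation}

This expression is symmetric in the $p'_a$, hence rational on $M$.
Conditions (1) and (2) follow from \eqref{val}. In these coordinates
$M_h$ is locally a product of curves, so $\CD$ is a sum of $n$
eigenlines. Solving the Vandermonde system
$\sum_a\eta_j(p'_a)(X_1)=m\de_{j1}$ shows that $X_1$ has a nonzero
component on each of these lines. Hence $\CD_H=\CD$. The form $N^*dH$
annihilates the integrable distribution $\CD$, so its differential
vanishes on $\CD$. This is \eqref{weak}.

\subsection*{The exceptional families}
Let $n=2$ and $\be=0$, and single out one of the three $\al_i$, say
$\al_3$. Adding a constant to all the $\al_i$ changes $H$ by a
constant, so we may take $\al_3=0$. Put
\begin{gather*}
G=(\la-\al_1)(\la-\al_2)=\la^2+g_1\la+g_2,\qquad
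u=h_1-g_1,\qquad \Delta=h_2-g_2,\\
U=z^2-h_2,\qquad W=z^2-g_2,\qquad V=uW+\Delta(2z+g_1).
\end{gather*}
The curve $C$ is $v^2=-\la GP$. Its Richelot dual is the genus two
curve
\[
\hat C:\qquad \Delta\,w^2=UVW .
\]
Let $\hat J$ be its Jacobian. We identify $\hat J$ birationally with
$\Sym^2\hat C$ by means of the canonical class. The identity
\[
\Phi(\la,z):=G(\la)U(z)+\la V(z)=P(\la)W(z)-\Delta(z-\la)^2
\]
shows that the equations $\Phi=0$, $vw=G(\la)U(z)(\la-z)$ define a
correspondence between $C$ and $\hat C$. By Richelot's theorem
\cite{BM}, it induces an isogeny $\varrho:J\to\hat J$ of degree four.
The nonzero points of its kernel are $[Q_1-Q_2]$, $[Q_3-\infty]$ and
the difference of the two Weierstrass points over $P=0$.

Put $\hat\eta_j=-z^{2-j}dz/(4w)$. Then $\varrho^*\hat\eta_j=\eta_j$.
To check this normalization, note that $\Phi_\la=U(z)W(\la)/\la$ on
$\Phi=0$. For a polynomial $S$ of degree at most one, this gives
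\[
\frac{S(z)\,dz}{w}=\frac{v\,W(\la)}{\la G(\la)}\,
\frac{S(z)}{(z-\la)\Phi_z}\,d\la .
\]
By the residue theorem, the last fraction sums over the two roots $z$
to $-S(\la)/\Phi(\la,\la)$. Since $\Phi(\la,\la)=P(\la)W(\la)$, the
total is $S(\la)\,d\la/v$.

The role of $(\la,\mu)$ is now played by
\[
s=\frac{\Delta}{W},\qquad \nu=\frac{w}{4U}.
\]
The function $r=V/W$ satisfies
\begin{equation}\label{r}
r=u+s(2z+g_1)=16s(1-s)\nu^2 .
\end{equation}
Eliminating $z$ with $sz^2=g_2s+\Delta$ gives \eqref{exrel}. The same
formulas show that $k(\hat C)=\C(s,\nu,z)$. The two expressions in
\eqref{r} give
\[
dr\wedge ds=\frac{du\wedge d\Delta-2s\,(z\,du+d\Delta)\wedge dz}{W}
=\frac{8sw}{W}\,d\nu\wedge ds ,
\]
that is,
\begin{equation}\label{sighat}
d\nu\wedge ds=\sum_j dh_j\wedge\hat\eta_j+\frac{dh_1\wedge dh_2}{8sw}.
\end{equation}

Let $\hat\omega=\sum_a d\nu_a\wedge ds_a$ on $\hat J$. By
\eqref{sighat}, $\varrho^*\hat\omega-\omega=f\,dh_1\wedge dh_2$ for
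some function $f$. The form is closed, so $f$ depends only on $h$.
Both $\omega$ and $\varrho^*\hat\omega$ are odd under multiplication
by $-1$ on $J$, so $f=0$. Thus
\begin{equation}\label{rich}
\varrho^*\hat\omega=\omega .
\end{equation}

The map $\varrho\pi$ can be halved. Indeed, here $\tilde C\to C$ is
unramified. It has a $k$-point over $\infty$, because each $\al_i-\la$
is a square in the completed local field at $\infty$. So the generic
fibre of $M$ is birational to an abelian surface over $k$, and $\pi$
becomes an isogeny of degree eight. We fix one such origin. The image
under $\pi$ of the $2$-torsion is the orthogonal complement of the
three classes $[Q_i-\infty]$ for the Weil pairing. It is generated by
the difference of the two points over $P=0$, so it lies in
$\ker\varrho$. Hence $\frac12\varrho\pi$ is a homomorphism defined
over $k$.

For $m\in\frac12\Z_{>0}$ and $\tau\in\hat J(k)$ put
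$\Psi=m\varrho\pi+\tau$. The group $\hat J(k)$ is finite, since $J(k)$
is. So $\Psi$ is multiplication by $m$ followed by a shift by a
rational combination of periods, and \eqref{closed} and \eqref{rich}
give $\Psi^*\hat\omega=m\omega$. Let $(s_a,\nu_a)$, $a=1,2$, be the
points of $\hat C$ that represent $\Psi$. Then $(s_a,\nu_a/m)$ are
canonical coordinates on $M$, and each pair $(s_a,\nu_a)$ satisfies
\eqref{exrel}. Formula \eqref{N}, with $(s_a,\nu_a)$ in place of
$(\la'_a,\mu'_a)$ and a nonconstant $\varphi\in\C(s,\nu)$, defines a
tensor $\hat N_{m,\tau,\varphi}$. It is a rational separating tensor
by the argument used for the standard family.

\begin{theorem}\label{main}
Let $n\ge2$, let the $\al_i$ be distinct, and let $d$ be the number of
vanishing $\be_i$. The rational separating tensors of the NR system
are the following.
\begin{enumerate}
\item[(i)] The tensors $N_{m,\tau,\varphi}$, where
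\[
m\in\Z_{>0},\quad \tau\in J(k)\cong\Z^{n+1-d}\oplus(\Z/2)^d,\quad
\varphi\in\C(\la,\mu)\setminus\C .
\]
\item[(ii)] If $n=2$ and $\be=0$, and only then, for each of the three
choices of the distinguished $\al_i$, the tensors
$\hat N_{m,\tau,\varphi}$, where
\[
m\in\tfrac12\Z_{>0},\quad \tau\in\hat J(k)\cong(\Z/2)^2,\quad
\varphi\in\C(s,\nu)\setminus\C .
\]
\end{enumerate}
Every rational separating tensor occurs exactly once in this list.
\end{theorem}

The group $\hat J(k)$ is computed at the end of Section~\ref{s4}.
Completeness and uniqueness are proved in Section~\ref{s5}.

\section{Periods and monodromy of the spectral curve}\label{s4}

For $\xi\in\C^n$ put $\xi(\la)=\sum\xi_j\la^{n-j}$,
$\eta_\xi=\sum\xi_j\eta_j$ and
$\eta_{\xi\xi}=\sum\xi_j\xi_l\eta_{jl}$. The first lemma says that the
Donagi--Markman cubic \cite{DM} of the NR system is smooth.

\begin{lemma}\label{cubic}
For general $h$ and every $\xi\ne0$, the differential $\eta_{\xi\xi}$
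is not cohomologous on $C_h$ to a holomorphic one.
\end{lemma}

\begin{proof}
The poles of $\eta_{\xi\xi}$ lie over the roots $e$ of $R$, where $v$
is a local coordinate and $d\la=-2v\,dv/R'(\la)$. Computing residues
there, we find that the cup product of $\eta_{\xi\xi}$ with
$\eta_{\xi'}$ is a fixed nonzero multiple of
\[
c(\xi,\xi,\xi')=\sum_{R(e)=0}\frac{A(e)\,\xi(e)^2\,\xi'(e)}{R'(e)^2}.
\]
Holomorphic differentials have zero cup products with each other. So
it suffices to show that the cubic form $c(\xi,\xi,\xi)$ is
nonsingular. Its discriminant is rational in $h$, so one value of $h$
is enough.

Take $P=T^np(\la/T)$, where $p$ is monic with simple nonzero roots
$e_1,\dots,e_n$. Write $\xi(\la)=\xi_0(\la/T)$ and let $T\to\infty$.
Then $n+1$ roots $e$ of $R$ tend to the $\al_i$. At these roots
$R'(e)$ has order $T^n$ and $A(e)=-B(e)/P(e)=O(T^{-n})$, so they
contribute $O(T^{-3n})$. The other roots are $Te_j(1+o(1))$. Therefore
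\[
T^{3n-1}c(\xi,\xi,\xi)\longrightarrow
\sum_{j=1}^n\frac{\xi_0(e_j)^3}{e_j^{n+1}p'(e_j)^2}.
\]
The limit is a nonsingular diagonal cubic in the coordinates
$\xi_0(e_j)$.
\end{proof}

Let $\La=H_1(C_h,\Z)$, with intersection form $\langle\,,\rangle$, and
let $\CG$ be the monodromy group of the family. We use the classical
description of hyperelliptic monodromy (see \cite{AC}). An arc joining
two roots of $R$ lifts to a cycle $\de$, and the half twist along the
arc acts on $\La$ by the transvection
$x\mapsto x+\langle x,\de\rangle\de$, for a suitable sign convention.

\begin{lemma}\label{mono}
There is a basis $\de_1,\dots,\de_{2n}$ of $\La$, with transvections
$\gamma_1,\dots,\gamma_{2n}$, that has the following properties.
\begin{enumerate}
\item $\langle\de_j,\de_l\rangle=\pm1$ for $j\ne l$.
\item $\gamma_j\in\CG$ for $j\le2n-d$, and $\gamma_j^2\in\CG$ for all
$j$.
\item $\de_1$ lifts to a closed curve on $\tilde C_h$.
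\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ have roots $e_1,\dots,e_n$, with $e_2=T$ large and the others
fixed, distinct and different from the $\al_i$. Join $e_1$ to the
other $2n$ roots of $AP$ by arcs that meet only at $e_1$. The arc to
$T$ is chosen to end along the positive real axis.

For each arc consider a loop in the space of polynomials $P$. If the
arc ends at $e_j$, the loop is the half twist exchanging $e_1$ and
$e_j$. For $j=2$ we realize it by moving $e_1$ to $T/2$, rotating the
pair about $3T/4$, and moving back. If the arc ends at $\al_i$, the
loop carries $e_1$ along the arc, once around $\al_i$, and back.

Along these loops, the discs $|\la-e|\le\epsilon(1+|e|)$ around the
roots $e$ of $AP$ stay disjoint, for some $\epsilon>0$ independent of
$T$. Moreover, one root always has modulus at least $T/2$. Outside the
open discs we therefore have
\[
|AP|\ge\text{const}\cdot T\,(1+|\la|)^{2n}>|B|
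\]
for large $T$, since $\deg B\le2n$. By Rouch\'e's theorem, $AP+\kappa B$
has exactly one root in each disc for $0\le\kappa\le1$. So the roots
of $R$ describe the same braids as those of $AP$.

The arcs, slightly deformed to end at the roots of $R$, form a star.
Their lifts are a basis of $\La$ satisfying (1). Let $\de_1$ come from
the arc to $e_2$. It is represented by a loop that encloses no
$\al_i$, which gives (3). The loops above give $\gamma_j\in\CG$ for
the arcs ending at roots of $P$, and $\gamma_j^2\in\CG$ for the others.

Finally, suppose $\be_i\ne0$, and let $e_1$ vary in the small disc
around $\al_i$ bounded by its loop. For large $T$, exactly two roots
of $R$ lie in the disc of twice the radius, and the other roots stay
simple. The square of the difference of these two roots is holomorphic
in $e_1$ and has winding number two on the boundary. So it has a zero.
There the double root $e$ is not $\al_i$, because $R(\al_i)\ne0$.
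Hence
\[
\frac{\del R}{\del e_1}(e)=-A(e)\prod_{j\ge2}(e-e_j)\ne0,
\]
and the zero is simple. A loop around it gives the half twist. We
number the $d$ arcs with $\be_i=0$ last.
\end{proof}

\begin{cor}\label{simple}
Every subgroup of finite index in $\CG$ acts irreducibly on
$\La\otimes\C$. Hence $J$ is simple over $\bar k$, and $J_h$ is simple
for very general $h$. For such $h$, an algebraic function on $M_h$
that is killed by a nonzero constant combination of the $X_j$ is
constant.
\end{cor}

\begin{proof}
Such a subgroup contains a nontrivial power of each $\gamma_j$. So a
nonzero invariant subspace contains some $\de_j$, and then all of them
by Lemma~\ref{mono}(1). An abelian subvariety over $\bar k$ is defined
over a finite extension of $k$, and would give an invariant subspace.
Simplicity passes to the very general fibre.

For the last statement, the coefficients of the minimal polynomial of
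the function over $\C(J_h)$ are killed by the same vector field. They
are thus invariant under a one-parameter subgroup of $J_h$, which is
Zariski dense. So they are constant.
\end{proof}

We now determine the Jacobians isogenous to $J$ over $k$. For very
general hyperelliptic curves, rigidity results of this kind are known
\cite{NP}. Our family is much smaller, and we need a direct argument.
A star denotes the dual lattice with respect to $\langle\,,\rangle$.

\begin{lemma}\label{lattice}
Let $\La'\subset\La\otimes\Q$ be a $\CG$-invariant lattice such that
$\La'^*$ is a rational multiple of $\La'$. Then, up to a rational
factor, one of the following holds:
\begin{enumerate}
\item $\La'=\La$;
\item $n=2$, $\be=0$, $2\La\subset\La'\subset\La$, and $\La'/2\La$ is
one of the three Lagrangian planes of $\La/2\La$ containing $\de_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $\La'\cap\Q\de_1=\Z\de_1$. Let $\La_0\supset2\La$ be
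spanned by the $\de_j$ with $j\le2n-d$ and the $2\de_j$ with $j>2n-d$.
Applying $\gamma_j-1$ or $\gamma_j^2-1$ to $\de_1$ shows that
$\La_0\subset\Z[\CG]\de_1\subset\La'$.

For $x\in\La'$ we have $(\gamma_1-1)x\in\La'$, so
$\langle x,\de_1\rangle\in\Z$. Thus $\de_1\in\La'^*$. It follows that
$\La'=c\La'^*$ with $c$ a positive integer, and $c$ divides all
products of vectors of $\La'$. Since $\langle\de_1,2\de_2\rangle=\pm2$,
we get $c\in\{1,2\}$.

Suppose $c=1$, and let $x\in\La'$. For $j\le2n-d$ the product
$\langle x,\de_j\rangle$ is an integer. For $j>2n-d$ the number
$2\langle x,\de_j\rangle$ is an integer. If it were odd, then
$(\gamma_j^2-1)x=2\langle x,\de_j\rangle\de_j$ and $2\de_j$ would
together put $\de_j$ in $\La'$. This would make
$\langle x,\de_j\rangle$ an integer, a contradiction. So
$\La'\subset\La^*=\La$, and equality follows by duality.

Suppose $c=2$. Then $\de_2\notin\La'$, so $2n-d=1$. As $d\le n+1$,
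this forces $n=2$ and $d=3$. Moreover
$\La'=2\La'^*\subset2(2\La)^*=\La$, and the relation $\La'=2\La'^*$
says that $\La'/2\La$ is Lagrangian.
\end{proof}

In case (2), $\de_1$ corresponds to the difference of the two points
over $P=0$. So the three planes are the kernels of the three isogenies
$\varrho$, and $\frac12\La'=\varrho_*^{-1}H_1(\hat C_h,\Z)$.

This also gives $\hat J(k)$. Its points are torsion, so they are
$\CG$-invariant classes $x\in(\La\otimes\Q)/\La'$. We have
$\La'\cap\Q\de_1=\Z\de_1$ and $\La'\cap\Q\de_j=2\Z\de_j$ for $j>1$.
Invariance under $\gamma_1$ and the $\gamma_j^2$ then forces
$\langle x,\de_j\rangle\in\Z$ for all $j$. So $x\in\La/\La'$, a group
of order four. Hence $\hat J(k)$ consists of $0$ and the three
$2$-torsion points defined by the pairs of roots of $U$, $V$ and $W$.

\section{Completeness of the list}\label{s5}

Let $N$ be a rational separating tensor. We shall twice use the
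following observation. If $\chi$ is a rational differential on $C_h$
and $\sum_a\int^{p_a}\chi$ is an algebraic function on $M_h$, then
$\chi$ is exact. Indeed, fix $p_2,\dots,p_n$; a nonzero period or
residue would give the function infinitely many values.

\subsection*{Step 1: $\CD_H=\CD$}
Both distributions are rational, integrable and contain $X_1$. So
$\CD_H\cap\CD$ is invariant under $X_1$. Write a basis of it in
reduced echelon form with respect to the commuting frame $X_j$. The
coefficients are killed by $X_1$, so they lie in $k$ by
Corollary~\ref{simple}. Since both distributions are Lagrangian, the
projection of $\CD_H$ to the $h$-space is the annihilator of
$\CD_H\cap\CD$.

Suppose $\CD_H\ne\CD$. Then there are a nonzero $\xi\in k^n$ in this
annihilator and a rational section $Y$ of $\CD_H$ with $Yh_j=\xi_j$.
The bracket $[X_1,Y]=\sum_jX_1(Yt_j)X_j$ lies in $\CD_H\cap\CD$. So
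the function $f=\sum_j\xi_j\,Yt_j$ satisfies $X_1f=0$. By \eqref{time},
\[
f=(\text{an algebraic function})+\sum_a\int_\infty^{p_a}\eta_{\xi\xi}.
\]
The functions $b_l=X_lf$ are algebraic and are killed by $X_1$, so
they are constant on the fibres. Then $f-\sum b_lt_l$ is constant on
the fibres too. Hence $\eta_{\xi\xi}-\sum b_l\eta_l$ is exact, which
contradicts Lemma~\ref{cubic}.

\subsection*{Step 2: no eigenvalue is constant on the fibres}
Suppose that $\ell_1$ is. Then $X_{\ell_1}$ is a nonzero combination
of the $X_j$ with coefficients constant on the fibres, and it kills
every $\ell_a$. By Corollary~\ref{simple}, all the $\ell_a$ are
algebraic functions of $h$. They form local coordinates on the
$h$-space.

The form $\sum t_jdh_j+\sum\zeta_ad\ell_a$ is closed and is a
combination of the $d\ell_a$. So its coefficients depend only on $h$.
In particular $\theta+\zeta_1$ depends only on $h$, where
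\[
\theta=\sum_a\int_\infty^{p_a}\eta,\qquad
\eta=\sum_j\frac{\del h_j}{\del\ell_1}\,\eta_j .
\]
Choose an algebraic section $Y$ of $E_2$ with $Y\ell_2=1$. Since
$Y\zeta_1=0$, the function $Y\theta$ is constant on the fibres. It
differs from $\sum_a\int^{p_a}\del\eta/\del\ell_2$ by an algebraic
function. So $\del\eta/\del\ell_2$ is exact.

Take a very general $h$, and the algebraic curve through $h$ on which
only $\ell_2$ varies. After removing finitely many points and passing
to a finite cover, the class of $\eta$ is a nonzero flat section of
$H^1(C_h,\C)$ over this curve. We now use the theorem of the fixed
part \cite[4.1.2]{De}: in a smooth projective family over a smooth
connected algebraic base, the monodromy invariants of rational
cohomology form a constant Hodge substructure. Here this substructure
is nonzero, and $J_h$ is simple, so it is all of $H^1(C_h,\Q)$. The
Hodge structure is therefore constant in the direction
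$\xi=\del h/\del\ell_2$. Then $\eta_{\xi\xi}$ is cohomologous to a
holomorphic differential, which contradicts Lemma~\ref{cubic}.

\subsection*{Step 3: the curve defined by $N$}
By Step 1, $\CD$ is $N$-invariant and Lagrangian, so it is the sum of
the lines $\CD\cap E_a$. By Step 2, $(h,\ell)$ are local coordinates
on $M$, and in these coordinates $\zeta_a$ depends only on $\ell_a$
and $h$. Therefore
\begin{equation}\label{fja}
d\zeta_a\wedge d\ell_a=\sum_jf_{ja}\,dh_j\wedge d\ell_a,\qquad
f_{ja}=\frac{\del\zeta_a}{\del h_j}(\ell_a,h).
\end{equation}
Comparison with \eqref{time} gives, on each fibre,
\begin{equation}\label{abel}
dt_j=\sum_af_{ja}\,d\ell_a .
\end{equation}

Let $K=\C(M)$. The expansion \eqref{abel} is unique. So the $f_{ja}$
lie in $K(\ell_1,\dots,\ell_n)$, and the Galois group of this field
over $K$ permutes them as it permutes the $\ell_a$. In particular
$f_{ja}\in K(\ell_a)$. Since $f_{ja}$ depends only on $\ell_a$ and
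$h$, it belongs to the algebraic closure $F_a$ of $k(\ell_a)$ in
$K(\ell_a)$.

Extend the constants to $\bar k$ for the moment, and let $\Gamma_a$ be
the smooth projective curve given by this construction. The variety
with function field $\bar kK(\ell_1,\dots,\ell_n)$ maps dominantly and
generically finitely to $\prod_a\Gamma_a$. By \eqref{abel}, the form
$\sum_af_{ja}d\ell_a$ on this product pulls back to a holomorphic
form. A pole of a differential survives under such a pull-back, so
each $f_{ja}d\ell_a$ is holomorphic on $\Gamma_a$. The matrix
$(f_{ja})$ is invertible, so $\Gamma=\Gamma_1$ has positive genus.

Let $\ell_1,\dots,\ell_{n'}$ be the conjugates of $\ell_1$ over
$\bar kK$. The corresponding embeddings of the function field of
$\Gamma$ define points $q_1,\dots,q_{n'}$ of $\Gamma$. They give a
rational map from the generic fibre of $M$,
\[
\psi=[q_1+\dots+q_{n'}]\in\operatorname{Pic}^{n'}\Gamma .
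\]
The $d\ell_a$ are independent on the fibre, so $\psi^*$ is injective
on holomorphic differentials. Thus the Albanese variety of the fibre
maps onto $\Jac\Gamma$. The Albanese variety is simple of dimension
$n$, by Lemma~\ref{fibre} and Corollary~\ref{simple}. So this map is
an isogeny, $\Gamma$ has genus $n$, and $\psi$ is dominant. Since
$\psi$ factors through $\Sym^{n'}\Gamma$, we get $n'=n$.

In particular, $\prod_a(z-\ell_a)$ is irreducible over $\bar kK$. So
$F_1$ is the function field of a geometrically irreducible curve over
$k$, and both $\Gamma$ and $\psi$ are defined over $k$.

\subsection*{Step 4: identification of $\Gamma$ and $\psi$}
The two $k$-isogenies from the Albanese variety to $J$ and to
$\Jac\Gamma$ identify $H_1(\Gamma_h,\Z)$ with a $\CG$-invariant
lattice in $\La\otimes\Q$. The intersection form of $\Gamma_h$ is
invariant and unimodular on this lattice. By Corollary~\ref{simple} it
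is a multiple of $\langle\,,\rangle$, and the multiple is positive by
the Riemann relations.

By Lemma~\ref{lattice}, the lattice is $m^{-1}\La^\flat$ for a unique
rational $m>0$. Here $\La^\flat$ is the lattice of a curve $C^\flat$,
which is either $C$ or, when $n=2$ and $\be=0$, one of the three
curves $\hat C$. Multiplication by $m$ thus defines an isomorphism of
principally polarized varieties $\Jac\Gamma\to\Jac C^\flat$ over $k$.
Since $C^\flat$ is hyperelliptic, Torelli's theorem in its precise
form \cite{Se} says that this isomorphism is induced by a unique
$k$-isomorphism $\Gamma\to C^\flat$. We identify the two curves by
means of it.

By Lemma~\ref{mono}(3), $\de_1$ is the image of an integral cycle on
the fibre of $M$. So $m\de_1\in\La^\flat$. This gives $m\in\Z$ if
$C^\flat=C$, and $m\in\frac12\Z$ if $C^\flat=\hat C$. By construction,
$\psi$ has the same differential along the fibres as $m\pi$,
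respectively $m\varrho\pi$. The difference is therefore a $k$-rational
point $\tau$. So $\psi$ is one of the maps $\Psi$ of Section~\ref{s3},
and the $q_a$ are the points that represent $\Psi$.

\subsection*{Step 5: identification of $N$}
Write $\ell\in k(C^\flat)$ for the function corresponding to $\ell_1$.
On the total space of $C^\flat$ consider the $2$-form
$\sigma=\sum_jf_{j1}\,dh_j\wedge d\ell$. Let $\sigma^\flat$ be
$d\mu\wedge d\la$ if $C^\flat=C$, and $d\nu\wedge ds$ otherwise. By
\eqref{fja} and Section~\ref{s3},
\[
q_a^*\sigma=d\zeta_a\wedge d\ell_a,\qquad
\sum_aq_a^*(\sigma^\flat-m\sigma)=m\omega-m\omega=0 .
\]
Expand
\[
\sigma^\flat-m\sigma=\sum_jb_j\,dh_j\wedge d\ell
+\sum_{j<l}b_{jl}\,dh_j\wedge dh_l,\qquad b_j,b_{jl}\in k(C^\flat).
\]
In the coordinates $(h,\ell)$ on $M$ we obtain $b_j(q_a)=0$ and
$\sum_ab_{jl}(q_a)=0$. The $q_a$ vary independently on the curve, so
all these coefficients vanish. Hence $\sigma^\flat=m\sigma$.

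It follows that the kernel of $q_a^*\sigma^\flat$ is
$\bigoplus_{b\ne a}E_b$. So $N$ has the same eigenspaces as the
tensors built from $\Psi$ in Section~\ref{s3}. It also follows that
$d\ell\wedge\sigma^\flat=0$, so $\ell$ is algebraic over
$\C(\la,\mu)$, respectively $\C(s,\nu)$. These fields are
algebraically closed in
\[
k(C)=\C(\la,\mu,h_1,\dots,h_{n-1}),\qquad k(\hat C)=\C(s,\nu,z).
\]
Thus $\ell=\varphi(\la,\mu)$, respectively $\ell=\varphi(s,\nu)$, with
$\varphi$ rational and nonconstant. So $N$ belongs to the list.

\subsection*{Uniqueness}
Apply the construction to a tensor of the list. Its eigenvalues are
distinct, so the point of $C^\flat$ that carries $\ell_1$ is defined
over $K(\ell_1)$. This gives $k(C^\flat)\subset F_1$. Both fields have
genus $n\ge2$, so they coincide by the Riemann--Hurwitz formula. The
construction therefore returns the curve and the map $\Psi$ from which
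the tensor was built. The lattice in Step 4 then determines the family
and $m$, the map $\psi$ determines $\tau$, and $\ell$ determines
$\varphi$. Theorem~\ref{main} is proved.\qed

\section{Strong separability and real solutions}\label{s6}

We can now say how far the solution of \cite{BFP} is from being the
only one of \eqref{strong}.

\begin{cor}
A rational separating tensor satisfies \eqref{strong} if and only if
it is $N_{m,\tau,\varphi}$ with $\varphi$ an affine function of $\la$.
In particular, no exceptional tensor does.
\end{cor}

\begin{proof}
The tensor $N_{1,0,\la}$ satisfies \eqref{strong} by \cite{BFP}. The
equation is preserved by the maps $\Psi$, which fix $H$, and by affine
changes of $N$. This proves the ``if'' part.

Conversely, assume \eqref{strong}. By \cite{IMM} and
\cite[Section~2]{BFP}, there are independent local functions
$H_1=H,H_2,\dots,H_n$, constant on the leaves of $\CD_H=\CD$, such that
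\[
N^*dH_j=dH_{j+1}+c_j\,dH,\qquad H_{n+1}=0,
\]
where $\prod_a(z-\ell_a)=z^n-\sum_jc_jz^{n-j}$. Hence
$\sum_j\ell_a^{n-j}dH_j$ is an eigenvector of $N^*$ for $\ell_a$.

In the standard family, the eigenvector for $\ell_a$ in the span of
the $dh_j$ is the value at $\la'_a$ of
$\vartheta(\la)=\sum_j\la^{n-j}dh_j$. So, for fixed $h$, the functions
$\ell$ and $\la$ are two degree one parameters on the same rational
normal curve. Both are infinite at the point $[dH]$. Therefore
$\ell=f\la+g$ with $f,g\in k$ and $f\ne0$. The condition
$d\ell\wedge\sigma^\flat=0$ now reads
\[
(\la\,df+dg)\wedge\vartheta(\la)=0\qquad\text{for all }\la .
\]
If $n\ge3$, the $\vartheta(\la)$ do not lie in a plane, so $df=dg=0$.
If $n=2$, we get $df=b\,dh_1$ and $dg=b\,dh_2$ for some $b\in k$. The
proportionality of $\ell\,dH+dH_2$ and $\vartheta(\la)$ gives
$2\,dH_2=f\,dh_2-g\,dh_1$. This form is closed only if $b=0$.

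In an exceptional family, the same argument and \eqref{sighat} give
$\ell=fz+g$ with $f\ne0$. The vector field
$W\del_z+2\Delta(z\del_{h_2}-\del_{h_1})$ kills $s$ and $r$, and hence
$\nu$ and $\ell$. The coefficient of $z^2$ in this last equation is
$f+2\Delta\,\del f/\del h_2=0$. This has no nonzero rational solution,
as one sees from the order of $f$ along $\Delta=0$.
\end{proof}

\begin{rem}
Let the parameters be real. Complex conjugation sends $Q_i$ to
$\iota Q_i$, so it sends $N_{m,\tau,\varphi}$ to
$N_{m,-\tau,\bar\varphi}$. By the uniqueness in Theorem~\ref{main}, a
standard tensor is real exactly when $2\tau=0$ and $\varphi$ is real.
If no $\be_i$ vanishes, the real rational separating tensors are
therefore the $N_{m,0,\varphi}$ with $\varphi$ real. Their separation
variables are those of the integer multiples of the spheroconical
divisor.
\end{rem}

\end{document}
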